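\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainq}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\SEQ}{\mathbb S}
\newcommand{\Cube}{\mathbb C}
\newcommand{\hm}{\mathscr H}
\newcommand{\DD}{\mathcal D}
\newcommand{\DDs}{\overline{\mathcal D}}
\newcommand{\NN}{\mathcal N}
\newcommand{\NNs}{\mathcal N_\sigma}
\newcommand{\cs}{\overline s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[The summability criterion for dominated sets]
{A short proof of the summability criterion for dominated sets}
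\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a gauge and let $s_n\searrow0$. Zindulka and Nowakowski proved
that all $\cs$-dominated sets are $\hm^\phi$-null exactly when
$\sum\phi(s_n)<\infty$, and concluded that the microscopic sets are not the
null sets of any Hausdorff measure. We derive both results from one elementary
proposition on Cantor sets and explicit modifications of the gauge. The proof
is self-contained and, in particular, avoids Howroyd's theorem. We also give a
short proof of their description of null sets by dominated sets, with no
continuity assumption on the gauge.
\end{abstract}

\maketitle

\section{Introduction}

Call a set of reals \emph{microscopic} if, however small $\eps>0$ is, it can be
covered by sets $E_1,E_2,\dots$ with $\diam E_n<\eps^n$. The notion is due to
Appell~\cite{App} and Appell, D'Aniello and V\"ath~\cite{ADV}. Versions with
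other sequences in place of $\eps^n$ were studied by Karasi\'nska, Paszkiewicz
and Wagner-Bojakowska~\cite{KPW} and by Horbaczewska~\cite{Hor}. Zindulka and
Nowakowski~\cite{ZN} carried them over to metric spaces, under the name of
\emph{dominated sets}, with the following problem in mind.

\begin{mainq}
Are the microscopic sets the null sets of some Hausdorff measure $\hm^\phi$ on
the line?
\end{mainq}

Kwela's computation of the additivity of microscopic sets~\cite{Kw} suggested
that they are not, and~\cite{ZN} confirms this. Its main theorem is the
criterion
\[
  \text{every $\cs$-dominated set is $\hm^\phi$-null}
  \iff\sum\nolimits_n\phi(s_n)<\infty .
\]
The left side may be tested in Cantor cubes, in $\ell^2$ or, for $2$-doubling
gauges, in $\R$. In the last two spaces the inclusion is proper whenever it
holds, so the two ideals differ.

The proof in~\cite{ZN} transfers domination from $[0,1]$ to $2^\omega$ and uses
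a formula for the measure of Cantor cubes, the embedding theorem of Timan and
Vestfrid~\cite{TV}, and several lemmas that interpolate and smooth gauges. That
the inclusion is proper is deduced from Howroyd's theorem on subsets of finite
positive measure~\cite{How}. The sequel~\cite{ZNV} quotes the criterion and
separates the two ideals in many spaces by another method, an extension of
Kwela's combinatorial construction.

Our proof needs none of these tools. Every gauge $\psi$, continuous or not, has
a compact \emph{test set}: its $\hm^\psi$-measure is positive and finite, and
it is $\cs$-dominated if and only if $\sum\psi(s_n)=\infty$. Both kinds of
counterexample are test sets.
\begin{itemize}
\item If $\sum\phi(s_n)=\infty$, the test set of a gauge slightly smaller than
$\phi$ is dominated, but not of $\sigma$-finite measure $\hm^\phi$.
\item If $\sum\phi(s_n)<\infty$, the test set of the slightly larger gauge
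$\sum_i\min(\phi,\eps_i)$ is $\hm^\phi$-null, but not dominated.
\end{itemize}
The second item replaces Howroyd's theorem. It works on the line too, because a
sum of truncations of $\phi$ keeps the doubling constant of $\phi$.

From~\cite{ZN} we retain the easy half of the criterion, the scales of the
Cantor set and the plan of perturbing the gauge. Sets of finite positive measure
for a given gauge go back to Hausdorff~\cite{Hau} and Dvoretzky~\cite{Dv}; see
also~\cite[4.11]{Mat}. Our lower estimate is the usual mass distribution
argument, our covering procedure is the one behind Kraft's
inequality~\cite{Kr}, and our map into $\ell^2$ is the standard embedding of a
tree.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:test} constructs
the test sets. In Section~\ref{sec:main} we prove the main theorem, answer the
Question for all gauges, and describe the null sets by dominated sets. The
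auxiliary gauges are verified in Section~\ref{sec:gauges}.
Section~\ref{sec:rem} notes the answer to a question from~\cite{ZN} and
discusses other ambient spaces.

\section{Dominated sets and Hausdorff measures}\label{sec:def}

The notation is that of~\cite{ZN}. We put $\diam\emptyset=0$.

\subsection*{Dominated sets}
By $\SEQ$ we mean the set of sequences $s_1>s_2>\cdots$ with limit $0$.

\begin{defn}
Let $s\in\SEQ$. A subset $E$ of a metric space $X$ is \emph{$\cs$-dominated} if
for each integer $k\geq1$ it has a cover $E_1,E_2,\dots$ with
$\diam E_n<s_{kn}$ for all $n$. These sets form the family $\DD_X(\cs)$. The
subsets of its $\sigma$-compact members form the subfamily $\DDs_X(\cs)$.
\end{defn}

For $s_n=2^{-n}$, the members of $\DD_\R(\cs)$ are the microscopic sets.

\subsection*{Gauges and measures}
A \emph{gauge} is a nondecreasing right-continuous function
$\phi\colon[0,\infty)\to[0,\infty)$ that vanishes at $0$ and nowhere else. It is
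\emph{$L$-doubling} if $\phi(2t)\leq L\phi(t)$ on some interval $(0,R]$, and
\emph{doubling} if this holds for some $L$. We write $\phi\prec\psi$ if
$\psi(t)/\phi(t)\to0$ as $t\to0$.

Let $\hm^\phi_\delta(E)$ be the infimum of $\sum_n\phi(\diam E_n)$ over the
countable covers of $E$ by sets of diameter less than $\delta$, and let
$\hm^\phi=\sup_{\delta>0}\hm^\phi_\delta$. The null sets of $\hm^\phi$ in $X$
form the family $\NN(\hm^\phi_X)$, and the sets of $\sigma$-finite measure form
$\NNs(\hm^\phi_X)$. Neither the measure of a set nor its being dominated depends
on the ambient space.

\begin{lem}\label{easy}
Let $\phi,\psi$ be gauges, $s\in\SEQ$, and $X$ a metric space.
\begin{enum}
\item If $\phi\prec\psi$, then $\NNs(\hm^\phi_X)\subseteq\NN(\hm^\psi_X)$.
\item If $\phi\circ s\in\ell^1$, then $\DD_X(\cs)\subseteq\NN(\hm^\phi_X)$.
\end{enum}
\end{lem}
\begin{proof}
(i) We have $\hm^\psi\leq\eps\hm^\phi$ for every $\eps>0$.

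(ii) If $E$ is $\cs$-dominated, then
$\hm^\phi_{s_k}(E)\leq\sum_{n\geq k}\phi(s_n)\to0$ as $k\to\infty$.
\end{proof}

\subsection*{Cantor cubes}
For distinct sequences $x,y$, let $|x\wedge y|$ be the first index at which they
differ. If $A$ is finite or countable and $\rho_0>\rho_1>\cdots$ tends to $0$,
the \emph{Cantor cube} $\Cube(A,\rho)$ is $A^\omega$ with the metric
$d(x,y)=\rho_{|x\wedge y|}$.

\section{Test sets}\label{sec:test}

\begin{defn}
A compact set $K$ is a \emph{test set} for a gauge $\phi$ if
$0<\hm^\phi(K)<\infty$ and, for every $s\in\SEQ$,
\[
  K\text{ is $\cs$-dominated}\iff\phi\circ s\notin\ell^1 .
\]
\end{defn}

\begin{prop}\label{test}
Every gauge $\phi$ has a test set in $\ell^2$ and a test set in some Cantor
cube. If $\phi$ is $2$-doubling, it also has one in $\R$.
\end{prop}
\begin{proof}
Fix $R>0$, chosen as in the definition of $2$-doubling if $\phi$ has that
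property. After multiplying $\phi$ by a constant we have $\phi(R)=1$. For
$j\geq0$ let $r_j=\min\{t:\phi(t)\geq2^{-j}\}$; the minimum exists by
right-continuity. Then $R\geq r_0\geq r_1\geq\cdots>0$ and $r_j\to0$. For
$0<t<r_0$ we have $0<\phi(t)<1$, so there is a unique integer $j=j(t)\geq1$ with
\begin{equation}\label{level}
  2^{-j}\leq\phi(t)<2^{-j+1},\qquad\text{that is,}\qquad r_j\leq t<r_{j-1}.
\end{equation}

A \emph{$j$-cylinder} is a subset of $2^\omega$ obtained by prescribing the
first $j$ terms. Its coin-tossing measure $\mu$ is $2^{-j}$. We take
$K=\pi(2^\omega)$, where $\pi$ is any map such that, for all $j$,
\begin{enumerate}[\rm(A)]
\item the image of each $j$-cylinder has diameter at most $r_j$,
\item a set of diameter less than $r_j$ meets the images of at most two
$j$-cylinders.
\end{enumerate}
By (A), $\pi$ is continuous, so $K$ is compact.

\smallskip
\emph{The map.} Both conditions hold if
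$d(\pi(x),\pi(y))=r_{|x\wedge y|}$ for all $x\neq y$. In $\ell^2$, with an
orthonormal basis indexed by the finite binary words, this equality is
satisfied by
\[
  \pi(x)=\sum_{j\geq0}\sqrt{\tfrac12(r_j^2-r_{j+1}^2)}\;e_{x(0)\dots x(j)} .
\]
It is also satisfied in $\Cube(\omega,\rho)$, where $\rho$ lists the distinct
values of $r$, by $\pi(x)(i)=\sum_{j:\,r_j=\rho_i}2^jx(j)$.

If $\phi$ is $2$-doubling, then $\phi(r_j/2)\geq2^{-j-1}$, so
$r_{j+1}\leq r_j/2$. Hence $\pi(x)=\sum_jx(j)(r_j-r_{j+1})\in\R$, the usual
coding of a symmetric Cantor set, sends the $j$-cylinders into nonoverlapping
intervals of length $r_j$. This gives (A) and (B) on the line.

\smallskip
\emph{The measure.} Let $0<t<r_0$. By (A) and~\eqref{level}, $K$ is covered by
$2^{j(t)}<2/\phi(t)$ sets of diameter at most $t$. Letting $t\to0$ we get
$\hm^\phi(K)\leq2$. If $E\subseteq K$ has diameter $t$, then (B) for $j(t)-1$
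bounds the outer measure of its preimage by $4\cdot2^{-j(t)}$. Thus
\[
  \mu^*(\pi^{-1}(E))\leq4\phi(\diam E).
\]
This inequality is trivial if $\diam E\geq r_0$, and follows from (B) with
$j\to\infty$ if $\diam E=0$. Summing it over a cover of $K$ gives
$\hm^\phi(K)\geq\frac14$.

\smallskip
\emph{Domination.} If $\phi\circ s\in\ell^1$, then $K$ is not $\cs$-dominated,
by Lemma~\ref{easy}(ii). Let $\phi\circ s\notin\ell^1$ and $k\geq1$. Choose
$m\geq1$ with $s_m<r_0$ and put $t_n=s_{kn+m}$. By monotonicity,
$k\sum_n\phi(t_n)\geq\sum_{i\geq k+m}\phi(s_i)=\infty$.

Choose cylinders $C_1,C_2,\dots$ as follows. As long as $C_1,\dots,C_{n-1}$ miss
some $x\in2^\omega$, let $C_n$ be the $j(t_n)$-cylinder containing $x$. Since
$j(t_n)$ is nondecreasing, an earlier cylinder that met $C_n$ would contain
$C_n$, and so $x$. The cylinders are therefore disjoint. As
$\mu(C_n)>\phi(t_n)/2$ and $\mu(2^\omega)=1$, the procedure stops. The finitely
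many sets $\pi(C_n)$ then cover $K$, and $\diam\pi(C_n)\leq t_n<s_{kn}$ by (A)
and~\eqref{level}.
\end{proof}

\section{Domination versus Hausdorff measure zero}\label{sec:main}

Conditions (i)--(iv) below are those of \cite[Theorem~4.1]{ZN}. Condition (v) is
the assertion on $\ell^2$ in \cite[Theorem~4.2]{ZN}, and (vi) and (vii) are
those of \cite[Theorem~4.4]{ZN}.

\begin{thm}\label{main}
For any gauge $\phi$ and any $s\in\SEQ$, these conditions are equivalent:
\begin{enum}
\item $\phi\circ s\in\ell^1$,
\item $\DD_X(\cs)\subseteq\NN(\hm^\phi_X)$ in all metric spaces $X$,
\item $\DDs_X(\cs)\subseteq\NNs(\hm^\phi_X)$ in all Cantor cubes $X$,
\item $\DD_{\ell^2}(\cs)\subseteq\NN(\hm^\phi_{\ell^2})$,
\item $\DD_{\ell^2}(\cs)\subsetneqq\NN(\hm^\phi_{\ell^2})$.
\end{enum}
If $\phi$ is $2$-doubling, they are also equivalent to each of
\begin{enum}\setcounter{enumi}{5}
\item $\DDs_\R(\cs)\subseteq\NN(\hm^\phi_\R)$,
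\item $\DD_\R(\cs)\subsetneqq\NN(\hm^\phi_\R)$.
\end{enum}
\end{thm}
\begin{proof}
Suppose that (i) holds. Lemma~\ref{easy}(ii) gives all the inclusions.
Lemma~\ref{perturb}(i) gives a gauge $\psi\prec\phi$ with
$\psi\circ s\in\ell^1$, which is $2$-doubling if $\phi$ is. A test set for
$\psi$ is not $\cs$-dominated. Having finite measure $\hm^\psi$, it is
$\hm^\phi$-null by Lemma~\ref{easy}(i). So Proposition~\ref{test} shows that
the inclusions in (v) and (vii) are proper.

Suppose that (i) fails. Lemma~\ref{perturb}(ii) gives a gauge $\psi\succ\phi$
with $\psi\circ s\notin\ell^1$. A test set for $\psi$ is compact and
$\cs$-dominated. Having positive measure $\hm^\psi$, it is not of
$\sigma$-finite measure $\hm^\phi$, by Lemma~\ref{easy}(i). Such sets exist in
$\ell^2$ and in a Cantor cube, so (ii)--(v) fail. If $\phi$ is $2$-doubling, a
test set for $\phi$ itself in $\R$ refutes (vi) and (vii).
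\end{proof}

Part (i) of the next corollary is \cite[Corollary~4.3]{ZN}. Part (ii) answers
the Question.

\begin{coro}\label{never}
Let $\phi$ be an arbitrary gauge and $s\in\SEQ$.
\begin{enum}
\item $\DD_{\ell^2}(\cs)$ equals neither $\NN(\hm^\phi_{\ell^2})$ nor
$\NNs(\hm^\phi_{\ell^2})$.
\item If $s\in\ell^1$, then $\DD_\R(\cs)\neq\NN(\hm^\phi_\R)$. In particular,
$\NN(\hm^\phi_\R)$ is not the family of microscopic sets.
\end{enum}
\end{coro}
\begin{proof}
(i) If $\phi\circ s\in\ell^1$, use Theorem~\ref{main}(v). Otherwise the proof
above provides an $\cs$-dominated set in $\ell^2$ that is not of
$\sigma$-finite measure.

(ii) By Lemma~\ref{easy}(ii) for the gauge $t\mapsto t$, the interval $[0,1]$ is
not $\cs$-dominated. This settles the case $\hm^\phi(\R)=0$. In the other case
Lemma~\ref{correct} lets us assume that $\phi$ is $2$-doubling. Equality would
then make condition (vi) of Theorem~\ref{main} true and condition (vii) false.
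\end{proof}

The last theorem of this section is proved in \cite[Theorems~4.5 and~4.6]{ZN}
when $\phi$ is continuous or $X$ is $\R^m$ or $\omega^\omega$. For Lebesgue
measure see~\cite{KPW,Kar}. As in~\cite{ZN}, we count the $k$-th cover $k$
times. We then sort the diameters, so $\phi$ never has to be inverted.

\begin{thm}\label{union}
For every gauge $\phi$ and every metric space $X$,
\[
  \NN(\hm^\phi_X)=\bigcup\{\DD_X(\cs):s\in\SEQ,\ \phi\circ s\in\ell^1\}.
\]
\end{thm}
\begin{proof}
One inclusion is Lemma~\ref{easy}(ii). For the other, let $\hm^\phi(E)=0$. For
each $k\geq1$ take a cover $E^k_1,E^k_2,\dots$ of $E$ with
$\sum_n\phi(\diam E^k_n)<2^{-k}$. By right-continuity there are pairwise
disjoint sets $F^k_n$, for $k,n\geq1$, such that $F^k_n$ consists of $k$ numbers
$t>\diam E^k_n$ with $\phi(t)<\phi(\diam E^k_n)+2^{-k-n}$. Their union $F$
satisfies
\[
  \sum_{t\in F}\phi(t)\leq\sum_k2k\,2^{-k}<\infty .
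\]
So only finitely many elements of $F$ exceed any given positive number, and $F$
can be listed as a sequence $s\in\SEQ$ with $\phi\circ s\in\ell^1$.

Fix $k$ and renumber the pairs $(E^k_n,F^k_n)$ so that $\min F^k_n$ decreases
with $n$. Then $F^k_1\cup\dots\cup F^k_n$ consists of $kn$ terms of $s$, all
greater than $\diam E^k_n$. Hence $\diam E^k_n<s_{kn}$, and $E$ is
$\cs$-dominated.
\end{proof}

\section{Appendix: Auxiliary gauges}\label{sec:gauges}

Part (i) of the first lemma uses truncations, much as in the usual proof of the
de la Vall\'ee Poussin criterion for uniform integrability. Part (ii) is Abel's
device of dividing a divergent series by its partial sums.

\begin{lem}\label{perturb}
Fix a gauge $\phi$ and a sequence $s\in\SEQ$.
\begin{enum}
\item If $\phi\circ s\in\ell^1$, then $\psi\circ s\in\ell^1$ for some gauge
$\psi\prec\phi$ that is $L$-doubling whenever $\phi$ is.
\item If $\phi\circ s\notin\ell^1$, then $\psi\circ s\notin\ell^1$ for some
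gauge $\psi\succ\phi$.
\end{enum}
\end{lem}
\begin{proof}
(i) By dominated convergence there are $\eps_i\in(0,2^{-i})$ with
$\sum_n\min(\phi(s_n),\eps_i)\leq2^{-i}$. Put
\[
  \psi(t)=\sum_{i\geq1}\min(\phi(t),\eps_i).
\]
The series converges uniformly, so $\psi$ is a gauge, and
$\sum_n\psi(s_n)\leq1$. Once $\phi(t)\leq\min(\eps_1,\dots,\eps_m)$, we have
$\psi(t)\geq m\phi(t)$. Thus $\psi\prec\phi$. An inequality
$\phi(2t)\leq L\phi(t)$, in which necessarily $L\geq1$, passes to each summand
and hence to $\psi$.

(ii) Put $\psi(0)=0$ and, for $t>0$,
\[
  \psi(t)=\frac{\phi(t)}{S(t)},\qquad\text{where}\quad
  S(t)=1+\sum_{n:\,s_n>t}\phi(s_n).
\]
The step function $S\geq1$ is nonincreasing and right-continuous, and tends to
$\infty$ as $t\to0$. So $\psi$ is a gauge and $\psi\succ\phi$. Finally,
\[
  \sum_{n\leq N}\psi(s_n)
  =\sum_{n\leq N}\Bigl(\frac{S(s_{n+1})}{S(s_n)}-1\Bigr)
  \geq\sum_{n\leq N}\ln\frac{S(s_{n+1})}{S(s_n)}
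  =\ln S(s_{N+1})\to\infty.\qedhere
\]
\end{proof}

The second lemma is a form of the standard correction of a gauge on the line,
recalled for instance in~\cite{Eid}. It is needed only for
Corollary~\ref{never}(ii).

\begin{lem}\label{correct}
If $\phi$ is a gauge and $\hm^\phi(\R)>0$, then
$\NN(\hm^\phi_\R)=\NN(\hm^\psi_\R)$ for some $2$-doubling gauge $\psi$.
\end{lem}
\begin{proof}
Put $\psi(t)=\inf_{j\geq0}2^j\phi(2^{-j}t)$. This function is nondecreasing,
$\psi\leq\phi$ and $\psi(2t)\leq2\psi(t)$. Interchanging two infima gives
$\inf_{u>t}\psi(u)=\psi(t)$, so it is right-continuous.

Let $c_\phi(E)$ be the infimum of $\sum_n\phi(\diam E_n)$ over all countable
covers of $E\subseteq\R$ by bounded sets. A set of diameter $t$ splits into
$2^j$ sets of diameter at most $2^{-j}t$, and so $c_\phi=c_\psi$. For any gauge,
this infimum vanishes exactly on the null sets, because a small sum forces small
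diameters. It remains to see that $\psi$ is a gauge. For $t>0$ the interval
$[0,t]$ is not $\hm^\phi$-null, hence
$\psi(t)\geq c_\psi([0,t])=c_\phi([0,t])>0$.
\end{proof}

\section{Remarks and a question}\label{sec:rem}

\subsection*{Doubling gauges}
It is asked in \cite[Section~9]{ZN} whether every doubling gauge $\phi$ with
$\phi\circ s\in\ell^1$ admits a doubling $\psi\prec\phi$ with
$\psi\circ s\in\ell^1$. By Lemma~\ref{perturb}(i) it does, with the same
doubling constant.

\subsection*{Other ambient spaces}
To obtain proper inclusions in $\ell^2$ and $\R$, Zindulka and Nowakowski pass
through an intermediate statement \cite[Theorem~4.2]{ZN}: if
$\phi\circ s\in\ell^1$ and $X$ is an analytic space, ultrametric or doubling,
that is not $\cs$-dominated, then $\DD_X(\cs)\neq\NN(\hm^\phi_X)$. Our proof
bypasses this statement, and we do not claim to free it from Howroyd's theorem
in that generality.

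For completeness, here is their deduction. Howroyd's theorem~\cite{How}, as
quoted in \cite[Theorem~3.4]{ZN}, says that an analytic space $X$ with
$\hm^\psi(X)>0$ has a compact subset $C$ with $0<\hm^\psi(C)<\infty$, provided
that $X$ is ultrametric, $X$ is doubling, or $\psi$ is doubling. Take $\psi$
from Lemma~\ref{perturb}(i). If $\hm^\psi(X)=0$, then $X$ is $\hm^\phi$-null and
not $\cs$-dominated. Otherwise $C$ has these two properties, by
Lemma~\ref{easy}.

Since our $\psi$ inherits doubling from $\phi$, this argument now covers every
analytic space when $\phi$ is doubling. We do not know what happens for other
gauges.

\begin{question}
Let $\phi\circ s\in\ell^1$ and let $X$ be a compact metric space that is not
$\cs$-dominated. Must $X$ contain an $\hm^\phi$-null set that is not
$\cs$-dominated?
\end{question}

\begin{thebibliography}{99}

\bibitem{App} J.~Appell, \emph{Insiemi ed operatori ``piccoli'' in analisi
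funzionale}, Rend. Istit. Mat. Univ. Trieste \textbf{33} (2001), 127--199.

\bibitem{ADV} J.~Appell, E.~D'Aniello and M.~V\"ath, \emph{Some remarks on small
sets}, Ricerche Mat. \textbf{50} (2001), 255--274.

\bibitem{Dv} A.~Dvoretzky, \emph{A note on Hausdorff dimension functions}, Proc.
Cambridge Philos. Soc. \textbf{44} (1948), 13--16.

\bibitem{Eid} V.~Eiderman, \emph{On Hausdorff content and measure of symmetric
generalized Cantor sets}, arXiv:2612.00562 (2026).

\bibitem{Hau} F.~Hausdorff, \emph{Dimension und \"au\ss eres Ma\ss}, Math. Ann.
\textbf{79} (1919), 157--179.

\bibitem{Hor} G.~Horbaczewska, \emph{General approach to microscopic-type sets},
J. Math. Anal. Appl. \textbf{461} (2018), 51--58.

\bibitem{How} J.~D. Howroyd, \emph{On dimension and on the existence of sets of
finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70}
(1995), 581--604.

\bibitem{Kar} A.~Karasi\'nska, \emph{Remarks on some generalization of the
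notion of microscopic sets}, Math. Slovaca \textbf{70} (2020), 1349--1356.

\bibitem{KPW} A.~Karasi\'nska, A.~Paszkiewicz and E.~Wagner-Bojakowska, \emph{A
generalization of the notion of microscopic sets}, Lith. Math. J. \textbf{57}
(2017), 319--330.

\bibitem{Kr} L.~G. Kraft, \emph{A device for quantizing, grouping, and coding
amplitude-modulated pulses}, Master's thesis, Massachusetts Institute of
Technology, 1949.

\bibitem{Kw} A.~Kwela, \emph{Additivity of the ideal of microscopic sets},
Topology Appl. \textbf{204} (2016), 51--62.

\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

\bibitem{TV} A.~F. Timan and I.~A. Vestfrid, \emph{Any separable ultrametric
space is isometrically embeddable in $l_2$}, Funktsional. Anal. i Prilozhen.
\textbf{17} (1983), 85--86.

\bibitem{ZN} O.~Zindulka and P.~Nowakowski, \emph{Dominated sets, microscopic
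sets and Hausdorff measures}, arXiv:2603.20050 (2026).

\bibitem{ZNV} O.~Zindulka, P.~Nowakowski and C.~Villanueva-Segovia, \emph{More
on dominated and microscopic sets}, arXiv:2609.39942 (2026).

\end{thebibliography}
\end{document}
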